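\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Rigidity of the Connection between Probability, \\
Spacetime Geometry and Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canessa [arXiv:0707.0635] proposed, in an approximate 1D model, that a ratio
$\sqrt{\mathcal P}$ of lengths equals both a ratio of Schwarzschild radii and
a ratio of quantum densities. We prove a converse in general relativity.
Suppose that the densities $\varrho_k,\varrho'_k$ of the standing
Klein--Gordon waves of two spatially compact static spacetimes, listed in
order of energy, have a state-independent ratio in one small vacuum region
where gravity acts. Then the spacetimes are scaled copies of each other
everywhere, and
$\sqrt{\mathcal P}=R'_s/R_s=r_s/r'_s=(\varrho'_k/\varrho_k)^{1/3}$ holds
exactly. Here $R_s$ belongs to the particle and $r_s$ to the gravitating body.
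No energy values or signs are needed, and the correspondence between points
may be arbitrary. For the Schwarzschild metric, fourteen states give the same
conclusion locally. In 1D, four states force $\mathcal P$ to be constant,
whereas three do not.
\end{abstract}
\maketitle

\section{Overview}

In Ref.~\cite{C} (called C below), which builds on Ref.~\cite{I}, Canessa
compared two quantum systems placed on nested curved surfaces, with lengths
related by $dx/dX=\sqrt{\mathcal P}$. He concluded that $\sqrt{\mathcal P}$ is
approximately a ratio of Schwarzschild radii, and also the ratio
$|\psi'_k(X)|^2/|\psi_k(x)|^2$ for every state $k$. The argument is
one-dimensional and nonrelativistic. It takes $\mathcal P$ to be constant and
reads the scaling of the mass off the Bohr atom.

That a change of scale maps states to states is dimensional analysis, familiar
for scalar fields around black holes \cite{Det}. Our goal is the converse. We
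keep only one feature of the formula in C, namely that the ratio of densities
does not depend on the state. From it we deduce the constancy of $\mathcal P$,
the scaling of masses and energies, and the whole four-dimensional metric,
including the regions occupied by matter (Results 1 and 2). We then show that
fourteen densities single out the Schwarzschild metric among all static vacuum
metrics (Result 3).

The closest earlier work is in inverse spectral theory. A compact manifold is
determined by its eigenvalues together with its signed eigenfunctions on an
open set \cite{BK,KKL,HLOS}. Recent versions treat potentials and stability
\cite{Lu}, Ricci curvature bounds \cite{HL}, and sparse unnormalized data for
a known metric \cite{FK}. They all use eigenvalues and signs. Wang, Wyman and
Xi \cite{WWX} dispense with the signs for a Laplacian with simple spectrum,
but they use the eigenvalues and the densities on the entire manifold. In
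field theory the metric has been recovered from two-point correlations
\cite{SAK,PM}. Result 1 uses one-point densities on an arbitrarily small set
and no eigenvalue. Its last step, the passage from a small ball to the whole
space, rests on the theorem of Ref.~\cite{KOP}. Result 3 is proved directly.

\section{Probability and static geometry}

We set $\hbar=c=1$ and take all metrics, potentials and walls to be smooth. A
static spacetime over a three-dimensional space $\Sigma$ has the metric
\begin{equation}
g=-N^2dt^2+h=N^2(-dt^2+\gamma)\;,
\end{equation}
where $N>0$ is the lapse and $\gamma$ is the optical metric. For a particle of
mass $M>0$, the wave $\phi=e^{-i\omega t}\psi/N$ solves $\Box\phi=M^2\phi$
precisely when
\begin{equation}\label{eq:H}
H\psi\equiv(-\Delta_\gamma+V)\psi=E\psi\;,\qquad
V=M^2N^2+\frac{\Delta_\gamma N}{N}\;,\qquad E=\omega^2\;.
\end{equation}
Its conserved charge, once normalized, is the probability distribution
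\begin{equation}
d\Pi=|\psi|^2dv_\gamma=\varrho\,dv_h\;,\qquad \varrho=|\psi|^2/N^3\;.
\end{equation}
We work with standing waves, {\it i.e.}, with real $\psi$. A nondegenerate
level is always of this kind up to a constant phase. Changing the unit of $t$
multiplies $\gamma$ by a constant and divides $H$ by it, and leaves $g$ and
$d\Pi$ unchanged.

A prime marks a second system and replaces the label $(n)$ of C. It never
denotes a derivative. Let $U$ and $U'$ be nonempty open regions of the two
spaces, away from any wall. Our basic hypothesis is
\begin{equation}\label{eq:match}
|\psi'_k(X(x))|^2=\Lambda(x)^2\,|\psi_k(x)|^2\;,\qquad x\in U\;,
\end{equation}
for some map $X:U\to U'$ and some function $\Lambda>0$, both independent of
$k$. Neither is assumed to be continuous or even measurable. Replacing
$|\psi|^2$ by $\varrho$ only changes $\Lambda$.

Let us first extract a smooth map from eq.~(\ref{eq:match}). The argument
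holds for any two Schr\"odinger operators in the same dimension $d$. Suppose
that $\psi_0\neq0$ on $U$, and that $d$ of the ratios $u_k=\psi_k/\psi_0$ form
a coordinate system $\mathbf u$ on $U$. We remove the zeros of $\psi'_0$ from
$U'$, since $X$ avoids them. We put $u'_k=\psi'_k/\psi'_0$ and let
$\mathbf u'$ be the corresponding $d$-tuple. Then $u'_k(X(x))^2=u_k(x)^2$.

Cover $U'$ by countably many compact sets $Y$ of two types. Either $Y$
consists of critical points of $\mathbf u'$, or it has a neighbourhood on
which $\mathbf u'$ is a coordinate system. For each $Y$ and each diagonal
matrix $\epsilon$ of signs, consider the set
\begin{equation}
\{x\in U:\ \text{some } y\in Y \text{ has }
\mathbf u'(y)=\epsilon\,\mathbf u(x)
\text{ and } u'_k(y)^2=u_k(x)^2 \text{ for all } k\}\;.
\end{equation}
These sets are closed in $U$ and cover it. By Baire's theorem one of them
contains a ball $B$. For that set $\mathbf u'(Y)$ has interior points, so by
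Sard's theorem $Y$ is of the second type. Hence
$\Phi=(\mathbf u')^{-1}\circ\epsilon\,\mathbf u$ is a diffeomorphism of $B$
onto an open part of $U'$, and
\begin{equation}
(u'_k\circ\Phi-u_k)(u'_k\circ\Phi+u_k)=0\quad\text{on }B\;.
\end{equation}
A product of nonzero Taylor series is nonzero. Thus at each point one of the
two factors vanishes to infinite order. They cannot both do so, because a
nonzero solution of eq.~(\ref{eq:H}) has no zero of infinite order
\cite{Aro}. The two alternatives define disjoint closed sets that cover $B$,
so one of them is all of $B$. (Signs are recovered in Ref.~\cite{WWX} by means
of nodal domains instead.) After changing the signs of some $\psi'_k$, we have
\begin{equation}\label{eq:smooth}
\psi'_k\circ\Phi=\mu\,\psi_k\quad\text{on }B\text{ for all }k\;,
\end{equation}
with $\mu=\psi'_0\circ\Phi/\psi_0$ smooth and positive. From now on we
identify $B$ with $\Phi(B)$.

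We also need one consequence of Einstein's equations. In vacuum
$\Delta_hN=0$, which reads $N\Delta_\gamma N+|dN|^2_\gamma=0$. The scalar
curvature $N^{-2}(R_\gamma-6\Delta_\gamma N/N)$ of $g$ vanishes too.
Therefore
\begin{equation}\label{eq:vac}
V=M^2N^2+\frac{R_\gamma}{6}\;,\qquad
\frac{R_\gamma}{6}=-|d\ln N|^2_\gamma\;.
\end{equation}
Let two vacuum regions have $\gamma'=\gamma$ and $V'=V+b$ with $b$ constant,
and let $dN\ne0$. Write $w=M^2N^2$. The first relation gives $w'=w+b$, so
$dw'=dw\neq0$. The second gives $|dw'|/w'=|dw|/w$. We conclude that
\begin{equation}\label{eq:lapse}
b=0\;,\qquad M'N'=MN\;.
\end{equation}
This is in the spirit of Brinkmann's theorem on conformally related Einstein
spaces \cite{Bri}.

\section{Exact Connection}

Let $\Sigma$ and $\Sigma'$ be compact and connected, of the same dimension
$d\ge2$, with Dirichlet conditions on their walls, if any. For the moment $V$
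and $V'$ are arbitrary real potentials. Let $\psi_k$ and $\psi'_k$
($k=0,1,\dots$) be real orthonormal eigenbases, in order of nondecreasing
energy, that satisfy eq.~(\ref{eq:match}).

At any interior point, and for any tangent vector $v$, the local Weyl law
gives, as $K\to\infty$,
\begin{equation}\label{eq:weyl}
\frac1K\sum_{k<K}\psi_k^2\to\frac1{\mathcal V}\;,\qquad
\frac1{K^{1+2/d}}\sum_{k<K}(v\psi_k)^2\to
\frac{C_d\,\gamma(v,v)}{\mathcal V^{1+2/d}}\;.
\end{equation}
Here $\mathcal V$ is the volume of $\gamma$ and
$C_d=4\pi\Gamma(1+d/2)^{2/d}/(d+2)$. Limits of this kind are well known
\cite{BBG,Zel}. The Appendix derives them in the present form, in which the
energies enter only through their order.

The ground state $\psi_0$ has no interior zero. If some $v\ne0$ annihilated
every $u_k$, then $v\psi_k=(v\psi_0/\psi_0)\psi_k$, and the second sum in
eq.~(\ref{eq:weyl}) would be only $O(K)$. Hence the $du_k$ span each cotangent
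space. After shrinking $U$ we may therefore use eq.~(\ref{eq:smooth}).

Rescale $\gamma'$ and $H'$ by constants so that $\mathcal V'=\mathcal V$, and
normalize the states again. The first limit in eq.~(\ref{eq:weyl}), applied to
both sides of eq.~(\ref{eq:smooth}), yields $\mu=1$. The second then yields
$\gamma'=\gamma$ on $B$. Subtracting the two eigenvalue equations, we find
$(V'-V)\psi_k=(E'_k-E_k)\psi_k$ on $B$. For $k=0$ this says that $V'-V$ is a
constant $b$. No $\psi_k$ vanishes throughout $B$, so
\begin{equation}\label{eq:data}
E'_k=E_k+b\;;\qquad
\gamma'=\gamma\;,\quad V'=V+b\;,\quad \psi'_k=\psi_k\quad\text{on }B\;.
\end{equation}

To leave $B$ we use the scalar case of Theorem 1.1 of Ref.~\cite{KOP}. It
concerns the equations $(\partial_t^2-\Delta+V)\zeta=0$, with zero initial
data, on two compact connected manifolds with boundary. Suppose that, under an
identification of two open parts of the boundaries, equal Dirichlet data
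supported there produce equal normal derivatives there for all times. Then the
identification extends to an isometry of the manifolds that carries one
potential to the other.

Take a small open ball $O$ with closure in $B$. Both $\Sigma\setminus O$ and
$\Sigma'\setminus O$ are connected. Given
$f\in C_c^\infty((0,\infty)\times\partial O)$, solve
$(\partial_t^2+H)\zeta=0$ on $\Sigma\setminus O$, with $\zeta=f$ on
$\partial O$ and zero data initially and on the wall. Extend $\zeta$ smoothly
into $O$, keeping it zero for small $t$. Then $F=(\partial_t^2+H)\zeta$ is
supported over the closure of $O$, and
\begin{equation}
\zeta(t)=\sum_k\psi_k\int_0^t\frac{\sin\sqrt{E_k}(t-s)}{\sqrt{E_k}}\,
\langle\psi_k,F(s)\rangle\,ds\;.
\end{equation}
Let $\zeta'$ solve $(\partial_t^2+H'-b)\zeta'=F$ on $\Sigma'$ with zero data.
By eq.~(\ref{eq:data}), its expansion agrees term by term with that of $\zeta$
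on $B$. So $\zeta'$ is the exterior solution with boundary value $f$, and it
has the same normal derivative as $\zeta$ on $\partial O$.

The quoted theorem now gives an isometry of the two exteriors that equals
$\Phi$ on $\partial O$ and carries $V$ to $V'-b$. Both maps preserve the
geodesics normal to $\partial O$, so they agree on a collar. The isometry thus
joins $\Phi|_O$ smoothly, and we call the resulting map $\Phi$ again. The
difference $\psi'_k\circ\Phi-\psi_k$ solves $H\psi=E_k\psi$ and vanishes on
$O$, hence everywhere. Undoing the rescaling, we have proved the following.

\medskip\noindent
{\bf Result 1.} {\it Let $H$ and $H'$ be Schr\"odinger operators on compact
connected manifolds of the same dimension $d\ge2$, with Dirichlet conditions
on any walls. Let real orthonormal eigenbases, in order of energy, satisfy
eq.~(\ref{eq:match}) for all $k$. Then there are a diffeomorphism
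$\Phi:\Sigma\to\Sigma'$ and constants $\kappa>0$ and $b$ such that}
\begin{equation}
\Phi^*\gamma'=\kappa^2\gamma\;,\quad \kappa^2V'\circ\Phi=V+b\;,\quad
\kappa^2E'_k=E_k+b\;,\quad \Phi^*d\Pi'_k=d\Pi_k\;.
\end{equation}

Now let $H$ and $H'$ come from static spacetimes that are vacuum over $U$ and
$U'$, with $dN\ne0$ on $U$. Choose the unit of $t'$ so that $\kappa=1$, and
identify the two spaces by $\Phi$. Since $O$ lies in both vacuum regions,
eq.~(\ref{eq:lapse}) gives $b=0$ and $M'N'=MN$ on $O$. By eq.~(\ref{eq:H}),
the functions $\nu=MN$ and $\nu'=M'N'$ both solve
$\Delta_\gamma\nu=V\nu-\nu^3$ on all of $\Sigma$, whatever matter is present.
Their difference obeys the linear equation
\begin{equation}
\Delta_\gamma(\nu'-\nu)=(V-\nu^2-\nu\nu'-\nu'^2)(\nu'-\nu)
\end{equation}
and vanishes on $O$. By unique continuation \cite{Aro} it vanishes everywhere.

\medskip\noindent
{\bf Result 2.} {\it Let the operators in Result 1 describe particles of
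masses $M,M'>0$ in static spacetimes that are vacuum over $U$ and $U'$, with
$dN\ne0$ on $U$. Then, under the map $(t,x)\mapsto(\kappa t,\Phi(x))$,}
\begin{equation}\label{eq:homothety}
M'^2g'=M^2g
\end{equation}
{\it everywhere. No field equation is needed outside $U$ and $U'$.}
\medskip

Let us turn to finitely many states, and drop compactness, boundary
conditions, normalization and ordering. The first system is now the
Schwarzschild exterior, with $N^2=1-r_s/r$ and $r>r_s>0$. The second is any
static vacuum region, with no symmetry assumed. Let
$z=r+r_s\ln(r/r_s-1)$, with a dot for $d/dz$, and let $(n_1,n_2,n_3)$ be the
unit radial vector. With $W=N^2/r^2$ we have $\gamma=dz^2+W^{-1}d\Omega^2$ and
\begin{equation}\label{eq:RW}
\mathcal H\equiv W^{-1/2}HW^{1/2}=-\partial_z^2+W\mathbf L^2+V_0\;,\qquad
V_0=N^2\left(M^2+\frac{r_s}{r^3}\right).
\end{equation}
Here $\mathbf L^2=-\sum_iJ_i^2$, and the rotation fields $J_i$ obey
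$J_3n_1=-n_2$, $J_3n_2=n_1$, $J_3n_3=0$ and cyclic permutations. We choose
fourteen states $\psi=W^{1/2}\varphi$, with $\varphi$ in the list
\begin{equation}\label{eq:list}
\begin{array}{ll}
\ell=0:\quad & \chi_0\,,\ \chi_1\,,\ \chi_2\,,\ \chi_3\;;\\
\ell=1: & \xi_1n_i\,,\ \xi_2n_i\ \ (i=1,2,3)\,,\quad \xi_3(n_1+n_2+n_3)\;;\\
\ell=2: & \eta\,n_1n_2\,,\ \eta\,n_2n_3\,,\ \eta\,n_3n_1\;.
\end{array}
\end{equation}
The functions $\chi_j,\xi_j,\eta$ of $z$ are any nonzero real solutions of the
respective radial equations. We require only that the four $\chi_j$ have
distinct energies, and likewise $\xi_1$ and $\xi_2$.

Assume eq.~(\ref{eq:match}) for these states. Two solutions of one radial
equation with distinct energies are not proportional on any interval. We may
thus shrink $U$ so that no radial function vanishes, the logarithmic
derivatives of $\xi_1$ and $\xi_2$ differ, and
$(\chi_1,\xi_1n_1,\xi_1n_2)/\chi_0$ are coordinates. Then
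eq.~(\ref{eq:smooth}) holds on a set $B$, which we take to be the product of
an interval and an angular patch. The operator
\begin{equation}
L'=(\mu W^{1/2})^{-1}H'\,(\mu W^{1/2})
\end{equation}
has each $\varphi$ in the list as an eigenfunction. Reading coefficients off
solutions known up to a common factor is an established method
\cite{BU,CLLT}. The difficulty here is that the fourteen eigenvalues are
unknown.

At a fixed angle, $L'$ acts on functions of $z$ as
$a(-\partial_z^2+V_0)+p\,\partial_z+q$, with variable coefficients and $a>0$.
The potential $V_0$ is not constant on any interval. The Appendix shows that
the four $\chi_j$ then force $p=0$ and $E'_j=aE_j+q$. These equations fix $a$
and $q$ as constants, the same at all angles. We choose the unit of $t'$ so
that $a=1$. Since $L'-\mathcal H-q$ annihilates every function of $z$,
\begin{equation}
L'-\mathcal H-q=Z\,\partial_z+A\;.
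\end{equation}
Here $Z$ is a vector field and $A$ is an operator of order at most two with
$A1=0$. Both act along the spheres and may depend on $z$.

We use the following fact twice. If a vector field $T$ on a patch of the
sphere satisfies $Tn_i=\tau_in_i$ for $i=1,2,3$, with constants $\tau_i$, then
$T=0$. Indeed $0=\frac12T\sum_in_i^2=\sum_i\tau_in_i^2$ on the patch, so all
$\tau_i$ vanish.

The states $\xi_1n_i$ and $\xi_2n_i$ give
\begin{equation}
(\dot\xi_1/\xi_1)Zn_i+An_i=\lambda_in_i\;,\qquad
(\dot\xi_2/\xi_2)Zn_i+An_i=\tilde\lambda_in_i\;,
\end{equation}
with constants $\lambda_i,\tilde\lambda_i$. Subtracting, and applying the fact
above at each $z$, we obtain $Z=0$ and $An_i=\lambda_in_i$. The state with
$\xi_3$ then gives $\lambda_1=\lambda_2=\lambda_3\equiv\lambda$. The $\ell=2$
states give $A(n_in_j)=\lambda_{ij}n_in_j$ for $i\ne j$.

Define $\beta_3=\lambda_{12}/2-\lambda$ and its cyclic permutations, and put
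$T=A+\sum_i\beta_iJ_i^2$. The quantity
$\sigma_{ij}=T(n_in_j)-n_iTn_j-n_jTn_i$ is twice the second-order part of $T$
evaluated on $dn_i$ and $dn_j$. We find
\begin{equation}
\sigma_{12}=(\lambda_{12}-2\lambda-2\beta_3)\,n_1n_2=0\;,
\end{equation}
and in the same way $\sigma_{23}=\sigma_{31}=0$. From $\sum_jn_jdn_j=0$ we get
$\sum_jn_j\sigma_{ij}=0$, so the diagonal entries vanish too. Thus $T$ is a
vector field, with $Tn_1=(\lambda-\beta_2-\beta_3)n_1$ and cyclic
permutations. Hence $T=0$, and every $\beta_i$ equals
$\beta\equiv\lambda/2$. We arrive at
\begin{equation}\label{eq:Lprime}
L'=-\partial_z^2+(W+\beta)\mathbf L^2+V_0+q\;.
\end{equation}

It remains to eliminate $\beta$, and for this we use the field equations. The
second-order terms of eq.~(\ref{eq:Lprime}) show that
$\gamma'=dz^2+S^2d\Omega^2$ with $S^{-2}=W+\beta>0$. Consequently
\begin{equation}
SH'S^{-1}=-\partial_z^2+S^{-2}\mathbf L^2+V'+\ddot S/S\;.
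\end{equation}
This operator is conjugate to $L'$ by the function $\mu W^{1/2}S$, and the two
have the same first-order terms. That function is therefore constant, and
$V'=V_0+q-\ddot S/S$ depends only on $z$. By eq.~(\ref{eq:vac}) so does $N'$.

Hence $g'$ is a static, spherically symmetric vacuum metric over $B$, with
area radius $r'=N'S$. The standard integration of Einstein's equations
\cite{Wald} gives, on some interval,
\begin{equation}
\dot r'=\pm\alpha\left(1-\frac{r'_s}{r'}\right),\qquad
W+\beta=\frac{\alpha^2}{r'^2}\left(1-\frac{r'_s}{r'}\right),
\end{equation}
with constants $\alpha>0$ and $r'_s<r'$. The sign of $r'_s$ is not yet known.
The solution $r'(z)$ of the first equation continues analytically along a
half-line on which $r'\to\infty$. Since $W$ is analytic on the whole line, the
second equation persists there, and its right side tends to zero. But
$W\to0$ as $z\to\pm\infty$. Therefore $\beta=0$. It follows that $\mu$ is
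constant, $\gamma'=\gamma$ and $V'=V+q$, and eq.~(\ref{eq:lapse}) completes
the argument.

\medskip\noindent
{\bf Result 3.} {\it Let the fourteen Schwarzschild states (\ref{eq:list})
satisfy eq.~(\ref{eq:match}) with fourteen standing waves of mass $M'>0$ in an
arbitrary static vacuum region. Then eq.~(\ref{eq:homothety}) holds over a
nonempty open subset of $U$, under a map that makes the two sets of densities
proportional with one constant factor. The image is a piece of Schwarzschild
spacetime with $r'_s=(M/M')\,r_s$.}

\section{Remarks}

The particle in a box, which serves as the test case in C, provides a check of
eq.~(\ref{eq:weyl}). For $\psi_k=(2/L)^{1/2}\sin((k+1)\pi x/L)$ the two sums
behave as $K/L$ and $\pi^2K^3/3L^3$, in agreement with $C_1=\pi^2/3$. A box
cannot test the scaling of the mass, however, because in a flat cavity the
densities do not depend on $M$. The condition $dN\ne0$ in Result 2 therefore
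cannot be dropped.

In the 1D setting of C, let two Schr\"odinger equations in the variables $x$
and $X$ be related by $dx/dX=\sqrt{\mathcal P(x)}$. If eq.~(\ref{eq:match})
holds, then away from the nodes the second Hamiltonian, conjugated by
$\Lambda$, has the $\psi_k$ as eigenfunctions. Its leading coefficient is
proportional to $\mathcal P$. The Appendix shows that four distinct levels
force $\mathcal P$ to be constant, and that three do not. Now the recursion in
C gives
\begin{equation}
\mathcal P^{(n)}=\left(1-\frac{r_s}{r}\right)
\prod_{i=1}^n\left(1-\frac{R_s^{(i)}}{R^{(i-1)}}\right),
\end{equation}
which is strictly increasing in $r$ where all the factors are positive. For
this function the density relation of C can be exact on an interval for at
most three levels, whatever the potentials.

Result 1 needs real states, since plane waves have constant densities on every
flat torus (compare Ref.~\cite{WWX}). It also needs their order, since all
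rectangular tori share the same products of sines and cosines. The second
example reflects a hidden symmetry \cite{Car}. Suppose that the primed basis
is listed in any order. Then eq.~(\ref{eq:smooth}) still holds, and
$\mu^{-1}H'\mu$ commutes with $H$ on $B$, because eigenfunction expansions of
test functions converge smoothly. Its second-order part is thus a Killing
tensor of $\gamma$. Assume that, on every ball in $U$, all Killing tensors of
rank two are constant multiples of the metric. Then $\mu^{-1}H'\mu-aH$ is of
first order for some $a>0$. Its vector part is a Killing field, which must
vanish because its square is a Killing tensor. The remaining function commutes
with $H$ and is a constant $q$. So $E'_k=aE_k+q$, and for such geometries the
order need not be known.

In view of the stochastic picture of Ref.~\cite{I}, one may also allow the
passage between the two spaces to be random. Suppose that one Markov kernel
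turns every $\Pi_k$ into $\Pi'_k$, and another turns every $\Pi'_k$ into
$\Pi_k$. We argue as in Blackwell's comparison of experiments \cite{Bla}. By
Hopf's lemma the ratios $u_k,u'_k$ are smooth up to the walls. If $x$ is drawn
from $\Pi_0$ and sent to $y$, then $u'_k(y)^2$ is the conditional mean of
$u_k(x)^2$. By Jensen's inequality, applied in both directions, each convex
function of finitely many squared ratios has the same mean in the two ground
states. On a bounded convex set every polynomial is a difference of convex
functions. Hence the sequences $(u_k^2)$ and $(u_k'^2)$ have the same law, and
so the same compact range. The image of the wall under $\mathbf u'$ is compact
and has measure zero, so on some open set each $x$ has an interior partner.
This is eq.~(\ref{eq:match}), and Result 1 applies.

We can now assemble the connection. Under the hypotheses of Result 2, let
$\sqrt{\mathcal P}$ be the ratio of a proper length to its image under $\Phi$.
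Let $R_s=2GM$ be the Schwarzschild radius of the particle, $r_s$ that of any
Schwarzschild region of the spacetime, and $\mathcal E_k=\omega_k/N$ the
locally measured energy. By eq.~(\ref{eq:homothety}) lengths are multiplied by
$M/M'$ and volumes by its cube, while $d\Pi_k$ is preserved. Thus
$\mathcal P$ is the same at all points and in all directions, and
\begin{equation}\label{eq:final}
\sqrt{\mathcal P}=\frac{M'}{M}=\frac{R'_s}{R_s}=\frac{r_s}{r'_s}
=\frac{\mathcal E'_k}{\mathcal E_k}
=\left(\frac{\varrho'_k(\Phi(x))}{\varrho_k(x)}\right)^{1/3}
\end{equation}
away from the nodes. The same holds locally in Result 3, once the constant
factor is fixed by conservation of probability. For probabilities per unit
proper radial length the exponent $1/3$ becomes $1$, and the formula of C is
recovered as an equality. Its radii must be read as those of the particles.
For the bodies that produce the field the ratio is inverted.

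These are uniqueness statements for test fields and exact data. We have not
treated measurement errors or rotating bodies, and we do not claim that
fourteen is the least possible number. Four states with independent ratios are
not enough. After a choice of normalizations, the inverse function theorem
matches them locally to four such states of any other static spacetime.

\section*{Appendix}

We first derive eq.~(\ref{eq:weyl}). Near an interior point of the diagonal,
the kernel of $e^{-sH}$ has the expansion
$(4\pi s)^{-d/2}e^{-\mathrm{dist}(x,y)^2/4s}(a_0+a_1s+\cdots)$ as $s\to0$,
with $a_0(x,x)=1$. It may be differentiated term by term \cite{BGV}, and a wall
changes it by less than any power of $s$. Hence
\begin{equation}
\sum_ke^{-sE_k}\psi_k^2\sim(4\pi s)^{-d/2}\;,\qquad
\sum_ke^{-sE_k}(v\psi_k)^2\sim(4\pi s)^{-d/2}\,\frac{\gamma(v,v)}{2s}\;.
\end{equation}
The terms are nonnegative, so Karamata's Tauberian theorem applies. With
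$D(E)=(E/4\pi)^{d/2}/\Gamma(1+d/2)$ it gives
\begin{equation}
\sum_{E_k\le E}\psi_k^2\sim D(E)\;,\qquad
\sum_{E_k\le E}(v\psi_k)^2\sim\frac{E\,D(E)}{d+2}\,\gamma(v,v)\;.
\end{equation}
A sum over $k<K$ lies between the sums over $E_k\le E_K-1$ and $E_k\le E_K$.
Eliminating $E_K$ by Weyl's law $K\sim\mathcal VD(E_K)$, we obtain
eq.~(\ref{eq:weyl}).

We next prove the statements about four levels. They resemble the inverse mode
problems of vibration theory \cite{Gla}, but here no boundary condition or
energy value is available. Let $\chi_0,\dots,\chi_3$ be nonzero real solutions
of $-\ddot\chi_j+V_0\chi_j=E_j\chi_j$ on an interval, with distinct $E_j$ and
any smooth $V_0$. Let them also be eigenfunctions, with eigenvalues $E'_j$, of
$a(-\partial_z^2+V_0)+p\,\partial_z+q$, where $a,p,q$ are smooth real
functions. Away from the isolated zeros of the $\chi_j$, the functions
$y_j=\dot\chi_j/\chi_j$ satisfy
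\begin{equation}\label{eq:ric}
\dot y_j+y_j^2=V_0-E_j\;,\qquad p\,y_j=E'_j-aE_j-q\;.
\end{equation}

On an interval where $p\equiv0$ we have $E'_j=aE_j+q$, and two levels show
that $a$ and $q$ are constant. On an interval where $p\ne0$ we insert the
second equation into the first. For each $z$ this gives
\begin{equation}
\bigl(E'_j-a(z)E_j\bigr)^2=l_z(E_j,E'_j)\;,\qquad j=0,\dots,3\;,
\end{equation}
where $l_z$ is an affine function that does not depend on $j$. Suppose that
$a$ takes three different values. The corresponding squares $(E'-aE)^2$ span
all quadratic forms in $(E,E')$. Then on the four points $(E_j,E'_j)$ every
quadratic polynomial agrees with an affine function, and by induction so does
every polynomial. This is impossible, because polynomials take arbitrary
values on four distinct points, whereas affine functions form a space of
dimension three. Being continuous, $a$ is therefore constant on this interval
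as well. Intervals of the two kinds are dense, so $\dot a=0$ everywhere.

With $a$ constant, suppose that $p\ne0$ on some interval, and put
$\delta_j=E'_j-aE_j$. These constants are distinct, since
$\delta_i=\delta_j$ would give $y_i=y_j$ and then $E_i=E_j$. From
eq.~(\ref{eq:ric}),
\begin{equation}
\frac{\delta_j^2}{p^2}
+\left[\frac{d}{dz}\frac1p-\frac{2q}{p^2}\right]\delta_j
+\left[\frac{q^2}{p^2}-\frac{d}{dz}\frac qp-V_0\right]=-E_j\;.
\end{equation}
A quadratic polynomial with fixed values at three fixed points has fixed
coefficients. Hence $p$, then $q$, then $V_0$ are constant on that interval.
If $V_0$ is constant on no interval, it follows that $p\equiv0$ and
$E'_j=aE_j+q$, as used in the derivation of Result 3. This last step needs
only three levels.

Finally, take three levels and a potential $V_0$ that is constant on no
interval. The second equation in (\ref{eq:ric}) is a linear system for
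$(a,p,q)$. Up to a nonzero factor, its determinant is the Wronskian of
$\chi_0,\chi_1,\chi_2$. These functions are independent on every interval, so
the determinant is nonzero near some point. Choose $E'_j$ close to $E_j$ but
not an affine function of $E_j$. Near that point the solution has $a>0$ and
$p\not\equiv0$, so by the preceding paragraph $a$ is not constant. The
Liouville substitution $dX=dz/\sqrt a$, together with a factor $\Lambda$ that
removes the first derivative, brings the operator to Schr\"odinger form. Three
levels can thus satisfy eq.~(\ref{eq:match}) with a nonconstant
$\mathcal P=a$.

\end{document}
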